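# Quantitative homogenization of ferromagnetic energies on Poisson random sets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Piatnitski proved that the nearest-neighbour ferromagnetic energy on the planar Poisson–Delaunay graph Γ-converges to a multiple of the perimeter. We prove this in every dimension $d\ge2$, with error estimates. The cell formula for the surface tension converges at rate $L^{-1/2}\log^3L$. The Γ-convergence holds with relative error $\varepsilon^{1/3}\log^2(1/\varepsilon)$, uniformly over all configurations and all sets of finite perimeter in a bounded convex domain.

## 1. Introduction

Let $\eta$ be a Poisson point process of intensity 1 in $\mathbb R^d$, $d\geq2$, and let $V_x$ be the Voronoi cell of $x\in\eta$. Two points form a *Delaunay edge* if their cells share a facet. For $I\subset\eta$, an edge is *cut* if exactly one of its endpoints lies in $I$. Put
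$$E(I)=\#\{\text{cut edges}\},\quad V(I)=\bigcup_{x\in I}V_x,\quad E_\varepsilon(I)=\varepsilon^{d-1}E(I),\quad V_\varepsilon(I)=\varepsilon V(I).$$

### Previously known results

For $d=2$, Braides and Piatnitski [8] proved that $E_\varepsilon$ almost surely Γ-converges to $\tau_0\operatorname{Per}$ for a constant $\tau_0\in(0,\infty)$. Their proof treats interfaces as paths and gives no rate. They note that their compactness lemma extends to all dimensions, and they leave Γ-convergence for $d\ge3$ open. To my knowledge, theirs is still the best Γ-convergence result for this model.

In higher dimensions, surface limits are known for point sets with uniformly bounded holes and uniformly separated points [2]. They are also known for random geometric graphs whose degrees tend to infinity [12, 15]. Neither setting includes the Poisson–Delaunay graph. The later works [4, 7] on Poisson clouds concern Dirichlet energies.

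For random interfaces in general dimension there are laws of large numbers [13, 16] and bounds on the fluctuations of the minimal energy about its mean [5, 10, 16]. Bach and Ruf [5] identify the distance between the mean and its limit as a difficult remaining problem. They point out that Alexander's method [1] adapts well to interfaces only in the plane. Rates for cell formulas in random fracture models have been announced in talks by Agresti, Clozeau and Fischer; I have not seen a written version.

### New results

**Theorem 1.** For every $d\ge2$ there is a constant $\tau=\tau(d)\in(0,\infty)$ such that the following hold almost surely. Convergence of sets is in $L^1_{\rm loc}(\mathbb R^d)$.

(a) If $\varepsilon_j\to0$ and $\sup_jE_{\varepsilon_j}(I_j)<\infty$, then a subsequence of $V_{\varepsilon_j}(I_j)$ converges to a set of finite perimeter.

(b) $E_\varepsilon$ Γ-converges to $\tau\operatorname{Per}$. That is, $V_{\varepsilon_j}(I_j)\to A$ implies $\liminf_j E_{\varepsilon_j}(I_j)\ge\tau\operatorname{Per}(A)$, and for every $A$ of finite perimeter there are $I_\varepsilon$ with $V_\varepsilon(I_\varepsilon)\to A$ and $E_\varepsilon(I_\varepsilon)\to\tau\operatorname{Per}(A)$.

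(c) Let $U_L=(-L/2,L/2)^d$. Let $\sigma(L)$ be the least number of cut edges with an endpoint in $U_L$, over all $I$ that agree with $\{x\in\eta:x_d\ge0\}$ outside $U_L$. Then for all large $L$,
$$|L^{1-d}\sigma(L)-\tau|\le C(d)\,L^{-1/2}\log^3L .$$

**Theorem 2.** Let $D\subset\mathbb R^d$ be bounded, open and convex, and let $b\ge1$. There is $C_*=C_*(d,D,b)$ such that, for small $\varepsilon$, the following holds with probability at least $1-\varepsilon^b$. For every $\kappa\ge1$ such that
$$\rho:=C_*(\kappa\varepsilon)^{1/3}\log^2(1/\varepsilon)\le1,$$

(a) for every $I$ with $V_\varepsilon(I)\subset D$ there is $A\subset D$ with
$$\tau\operatorname{Per}(A)+\kappa|A\triangle V_\varepsilon(I)|\le(1+\rho)E_\varepsilon(I);$$

(b) for every $A\subset D$ of finite perimeter there is $I$ with $V_\varepsilon(I)\subset D$ and
$$E_\varepsilon(I)+\kappa|A\triangle V_\varepsilon(I)|\le(1+\rho)\,\tau\operatorname{Per}(A).$$

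Almost surely, this holds for all sufficiently small $\varepsilon$.

In particular, let $\mathcal G\ge0$ be any functional with $|\mathcal G(A)-\mathcal G(A')|\le\kappa|A\triangle A'|$. Then the infima of $E_\varepsilon(I)+\mathcal G(V_\varepsilon(I))$ and of $\tau\operatorname{Per}(A)+\mathcal G(A)$ over subsets of $D$ agree within a factor $1+\rho$. The functional may depend on $\eta$ and $\varepsilon$.

**Corollary 3.** Suppose that $D$ contains a closed ball of volume 1, and let $P$ be $\tau$ times its perimeter. Almost surely, as $\varepsilon\to0$,
$$\min\{E_\varepsilon(I):V_\varepsilon(I)\subset D,\ |V_\varepsilon(I)|\ge1\}=P+O(\varepsilon^{1/3}\log^2(1/\varepsilon)).$$
For every minimizer, $V_\varepsilon(I)$ is within $O(\varepsilon^{1/6}\log(1/\varepsilon))$ in $L^1$ of a ball of volume 1.

Theorem 1(b) and (c) are new for $d\ge3$. Theorem 2 and Corollary 3 are new in every dimension, including $d=2$. Theorem 1(a) is due to [8] and gets a different proof here. By uniqueness of Γ-limits, $\tau(2)=\tau_0$.

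I do not claim that the exponents are optimal. The exponent $1/2$ in Theorem 1(c) is the classical one for paths [1, 18]. Finer fluctuation bounds for rotationally invariant path models appear in [3, 6].

### Method

An interface of area $\ell^{d-1}$ in a box of side $\ell$ typically has a boundary trace of size $\ell^{d-2}$. There are few enough such traces that the minimal energy is close to its expectation for *all boundary data simultaneously*. The expected minimal energy is convex in the boundary datum. Averaging the traces of one large minimizer over all translates of a box gives an affine datum, so Jensen's inequality yields a convergence rate. Recovery configurations are sums of overlapping local minimizers.

Several ingredients come from earlier work. Counting traces of cuts goes back to Kesten [13]. Cutting a large minimizer into pieces and applying concentration is in the spirit of [1, 18]. The use of affine data and the coarea formula follows [9]. The concentration argument is Talagrand's [17].

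**Conventions.** Constants $C,c>0$ depend only on $d$ unless stated otherwise. We write $B_r$ for the open ball of radius $r$ about 0, and $\square_N$ for $[-N,N]^d$ or its lattice points. For a norm $\varphi$ put $\operatorname{Per}_\varphi(A)=\int_{\partial^*A}\varphi(\nu_A)\,d\mathcal H^{d-1}$. We use standard facts about $BV$ functions and perimeters [14]. Among them is $\operatorname{Per}(A\cap D)\le\operatorname{Per}(A)$ for $D$ convex and $|A|<\infty$.

## 2. Finite-range networks

For $U\subset\mathbb Z^d$ let $U^{+k}=U+\{-k,\dots,k\}^d$. Write $z\sim z'$ if $|z-z'|_\infty=1$.

Let $(\omega_z)_{z\in\mathbb Z^d}$ be i.i.d. with values in a standard Borel space. Suppose $\omega_z$ determines a finite nonempty set $X_z$ of vertices, called a *block*, and a marked vertex $x_z\in X_z$. On $X=\bigsqcup_zX_z$ there are symmetric weights $J(x,x')\ge0$. The construction is measurable and commutes with lattice translations.

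We call this a *$K$-network*, where $K\ge1$, if the following hold for every $\omega$ and $z$.

- **(N1)** Edges of positive weight from $X_z$ end in blocks of $\{z\}^{+1}$. Their weights are determined by $\omega$ on $\{z\}^{+1}$.
- **(N2)** $\sum_{x\in X_z}\sum_{x'}J(x,x')\le K$.
- **(N3)** Any two vertices in blocks of $\{z\}^{+1}$ are joined, within the blocks of $\{z\}^{+2}$, by a path of edges of weight at least 1.

For $v:X\to\mathbb R$ put
$$E_z(v)=\frac12\sum_{x\in X_z}\sum_{x'}J(x,x')|v(x)-v(x')|,\qquad E(v;U)=\sum_{z\in U}E_z(v).$$
Let $o_z(v)$ be the oscillation of $v$ over the blocks of $\{z\}^{+1}$. By (N1)–(N3),
$$E_z(v)\le Ko_z(v),\qquad \sum_{z\in U}o_z(v)\le5^dE(v;U^{+2}).\tag{1}$$
Put $\bar v(z)=v(x_z)$ on $\mathbb Z^d$ and $\hat v(x)=\bar v(\lfloor x\rfloor)$ on $\mathbb R^d$. A function on $\mathbb Z^d$ is also regarded as a function on $X$ that is constant on blocks.

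A *box* $R$ is a product of $d$ integer intervals, each with at least 10 elements. It is an *$\ell$-box* if each interval has between $\ell$ and $2\ell$ elements. Let
$$R^\circ=\{z:\{z\}^{+3}\subset R\},\qquad\Sigma_R=R^{+3}\setminus R^\circ .$$
The shell $\Sigma_R$ is connected for $\sim$, because $d\ge2$. For $g:\mathbb Z^d\to\mathbb R$ define
$$m(g;R)=\min\{E(v;R):v=g\text{ on all blocks outside }R^\circ\},\qquad M(g;R)=\mathbb E\,m(g;R),$$
$$H(g;R)=\sum_{\{z,z'\}\subset\Sigma_R,\ z\sim z'}|g(z)-g(z')| .$$
The functional $M(\cdot\,;R)$ is deterministic. When we evaluate it at a random $g$, that $g$ is held fixed in the expectation.

All three functionals depend only on $g|_{\Sigma_R}$. They are seminorms in $g$ and vanish on constants. Stationarity gives $M(g;R+y)=M(g(\cdot+y);R)$. By truncation, minimizers exist with values on $R^\circ$ between $\min_{\Sigma_R}g$ and $\max_{\Sigma_R}g$. We always choose them so.

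We have the coarea formula
$$m(g;R)=\int_{\mathbb R}m(\mathbf 1_{g>t};R)\,dt,\quad\text{and likewise for }M\text{ and }H.\tag{2}$$
For "$\ge$", use the level sets of a minimizer as competitors. For "$\le$", write $g|_{\Sigma_R}$ as a constant plus a finite positive combination of its level-set indicators, and use sublinearity. Taking level sets also shows that $\{0,1\}$-valued data have $\{0,1\}$-valued minimizers.

Let $l_p(z)=p\cdot z$, $\chi(z)=\mathbf 1_{z_d\ge0}$ and $\Lambda_n=\{0,\dots,n-1\}^d$.

**Theorem 4.** For a $K$-network, the limit $\varphi(p)=\lim_n n^{-d}M(l_p;\Lambda_n)$ exists and is a norm, with $c|p|\le\varphi(p)\le CK|p|$. There is $C_0=C_0(d)$ with the following property. Suppose that the integer $\ell\ge10$ and the number $T$ satisfy
$$T\ge C_0\log\ell,\qquad\delta:=K\sqrt{T/\ell}\le1.\tag{3}$$
Then for every $\ell$-box $R$ and every $p$,
$$\varphi(p)\le M(l_p;R)/|R|\le(1+C\delta)\varphi(p).\tag{4}$$
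Moreover, for $N\ge10\ell$ the following hold with probability at least $1-CN^{2d}e^{-T}$.

(i) For every $v:X\to[0,1]$, the function $f(x)=\ell^{-d}\int_{x+[0,\ell)^d}\hat v$ satisfies
$$\int_{\square_N}\varphi(\nabla f)\le(1+C\delta)E(v;\square_{2N}),\qquad\|f-\hat v\|_{L^1(\square_N)}\le C\ell E(v;\square_{2N}).$$

(ii) For every $A\subset\square_N$ of finite perimeter there is $v:X\to[0,1]$, vanishing on $X_z$ whenever $\operatorname{dist}_\infty(z,A)>2\ell$, with
$$E(v;\mathbb Z^d)\le(1+C\delta)\operatorname{Per}_\varphi(A),\qquad\|\hat v-\mathbf 1_A\|_{L^1}\le C\ell\operatorname{Per}(A).$$

(iii) For $R=\{-\ell,\dots,\ell-1\}^d$, both $m(\chi;R)$ and $M(\chi;R)$ differ from $(2\ell)^{d-1}\varphi(e_d)$ by at most $C\delta\ell^{d-1}\varphi(e_d)$.

The constants do not depend on $K$, which is essential in Section 4.

Theorem 4 also applies directly to i.i.d. nearest-neighbour couplings on $\mathbb Z^d$ bounded away from $0$ and $\infty$. There it bounds the error in the mean by $O(\sqrt{\log\ell/\ell})$ in every dimension. This addresses the problem raised in [5] in the two-phase i.i.d. lattice case.

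## 3. Proof of Theorem 4

We often use that (3) implies $1\le K\le\delta\ell$.

### 3.1 The norm and a lower bound for arbitrary data

Write $\nabla_kg(z)=g(z+k)-g(z)$. Let $S(g;R)\in\mathbb R^d$ have components $S_i(g;R)=\sum_{z\in R}\nabla_{e_i}g(z)$. For $k\in\{-1,0,1\}^d$,
$$|S(g;R+k)-S(g;R)|\le H(g;R),\qquad\Big|\sum_{z\in R}\nabla_kg(z)-k\cdot S(g;R)\Big|\le dH(g;R).\tag{5}$$
The first bound holds because $z$ and $z+e_i$ lie in $\Sigma_R$ whenever $z\in(R+k)\triangle R$. For the second, join $0$ to $k$ by at most $d$ unit steps in $\{-1,0,1\}^d$. A step $\pm e_i$ contributes $\pm S_i(g;R+k')$ for some $k'\in\{-1,0,1\}^d$, and the first bound applies.

**Existence of $\varphi$.** Tile $\Lambda_n$, apart from $O(n^{d-1})$ sites, with translates of a fixed box $R$. Use a minimizer with datum $l_p$ in each tile, and $l_p$ elsewhere. This gives
$$\limsup_n n^{-d}M(l_p;\Lambda_n)\le M(l_p;R)/|R|.$$
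Taking $R=\Lambda_j$ with $j\to\infty$ shows that the limit exists. The first inequality in (4) also follows. The limit is a seminorm, and the competitor $l_p$ gives $\varphi(p)\le CK|p|$.

If $v$ is a minimizer for $m(l_p;\Lambda_n)$, telescoping gives $S(\bar v;\Lambda_n)=n^dp$. By (1),
$$n^d|p|\le CE(v;\Lambda_n^{+2})\le Cm(l_p;\Lambda_n)+CK|p|n^{d-1}.$$
Hence $\varphi(p)\ge c|p|$.

**Lemma 5 (superposition).** Let $R$ be a box, and let $G$ and $g_y$, $y\in\mathbb Z^d$, be functions on $\mathbb Z^d$. Let $v_y$ be a minimizer for $m(g_y;R+y)$, and put $v=G+\sum_y(v_y-g_y)$. Then
$$E_z(v)\le\sum_{y\in z-R}E_z(v_y)+K\max_{|k|_\infty\le1}\Big|\nabla_kG(z)-\sum_{y\in z-R}\nabla_kg_y(z)\Big|.$$

*Proof.* If $z\notin R+y$, then $v_y-g_y$ vanishes on the blocks of $\{z\}^{+1}$. On those blocks, therefore,
$$v=\sum_{y\in z-R}v_y+\Big(G-\sum_{y\in z-R}g_y\Big).$$
Apply the triangle inequality for $E_z$, and (N2). ∎

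**Lemma 6.** For every box $R$ and every $g$,
$$\varphi(S(g;R))\le M(g;R)+dKH(g;R).$$

*Proof.* Put $p=S(g;R)$. Apply Lemma 5 with $G=l_p$ and $g_y=g(\cdot-y)$. By (5), the last term is at most $dKH(g;R)$.

The function $v-l_p$ is bounded by a constant depending only on $g$ and $R$. So replacing $v$ by $l_p$ outside $\Lambda_n^\circ$ changes $E(v;\Lambda_n)$ by $O(n^{d-1})$, with a deterministic constant. Thus
$$m(l_p;\Lambda_n)\le\sum_{y\in\Lambda_n-R}m(g_y;R+y)+dKH(g;R)\,n^d+O(n^{d-1}).$$
Each summand has expectation $M(g;R)$. Take expectations, divide by $n^d$, and let $n\to\infty$. ∎

### 3.2 Concentration for all boundary data at once

We use Talagrand's convex distance inequality [17, Theorem 4.1.1] in the following form. Let $\mathcal A,\mathcal B$ be events in a finite product of probability spaces. Suppose that each $\omega\in\mathcal B$ has a nonempty set $F$ of coordinates such that every $\omega'\in\mathcal A$ differs from $\omega$ in at least $t\sqrt{|F|}$ coordinates of $F$. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le e^{-t^2/4}$.

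**Lemma 7.** There is $C_1=C_1(d)$ such that, under (3) with $C_0$ large, each $\ell$-box $R$ has the following property with probability at least $1-e^{-T}$:
$$|m(g;R)-M(g;R)|\le\delta\min\{m(g;R),M(g;R)\}+C_1\delta\ell H(g;R)\quad\text{for all }g.\tag{6}$$

We call an $\ell$-box *regular* if (6) holds.

*Proof.* By (2) it suffices to treat $\{0,1\}$-valued $g$. Put $h=H(g;R)$. If $h=0$, then $g$ is constant on $\Sigma_R$ and $m=M=0$. So fix $g$ with $h\ge1$, and set
$$Z=m(g;R),\qquad \Xi=\sqrt{Z+Kh}.$$
These variables depend on finitely many $\omega_z$.

*Step 1: changing the environment.* Given $\omega$, choose a $\{0,1\}$-valued minimizer $v$, and let $F_0=\{z\in R:o_z(v)=1\}$. For $z\in R^{+2}\setminus R$ we have $\{z\}^{+1}\subset\Sigma_R$, and $v=g$ there. Hence (1) gives
$$|F_0|\le5^dE(v;R^{+2})\le5^d(Z+2Kh).$$
Let $F$ consist of $F_0^{+1}$ and one fixed site of $R$. Then $1\le|F|\le C\,\Xi(\omega)^2$.

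In another environment $\omega'$, define $v'=v$ on the blocks with $\omega_z'=\omega_z$, and $v'\equiv\bar v(z)$ on every other block $z$. This function has boundary datum $g$, and $o_z(v')\le o_z(v)$. If $\omega=\omega'$ on $\{z\}^{+1}$, the energy at $z$ is unchanged, by (N1). Otherwise the new energy at $z$ is at most $Ko_z(v)$. Therefore
$$Z(\omega')\le Z(\omega)+3^dK\,\#\{z\in F:\omega_z\ne\omega_z'\}.$$

*Step 2: one datum.* Let $a,t>0$. If $\Xi(\omega)\le a$ and $\Xi(\omega')\ge a+t$, then $Z(\omega')-Z(\omega)\ge2at$ and $\sqrt{|F|}\le Ca$. Talagrand's inequality gives
$$\mathbb P(\Xi\le a)\,\mathbb P(\Xi\ge a+t)\le e^{-ct^2/K^2}.$$
So $\Xi$ differs from its median by more than $t$ with probability at most $4e^{-ct^2/K^2}$. In particular, the median is within $CK$ of $\|\Xi\|_{L^2}=\sqrt{\mathbb EZ+Kh}$. Consequently, outside an event of probability at most $4e^{-2hT}$,
$$\big|\sqrt{Z+Kh}-\sqrt{\mathbb EZ+Kh}\big|\le u,\qquad u^2:=CK^2Th=C\delta^2\ell h .$$
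If $\alpha,\beta\ge0$ and $|\alpha-\beta|\le u$, then $|\alpha^2-\beta^2|\le\delta\min\{\alpha^2,\beta^2\}+2u^2/\delta$. Since $K\le\ell$, we obtain (6) for this $g$.

*Step 3: all data.* The shell is connected. So a $\{0,1\}$-valued function on it is determined by its value at one site and by the adjacent pairs on which it is not constant. There are therefore at most $2(C\ell^{d-1})^h$ data with $H=h$. For $C_0$ large, the total failure probability is at most
$$\sum_{h\ge1}8\,(C\ell^{d-1}e^{-2T})^h\le e^{-T}.\qquad∎$$

**Lemma 8.** Assume (3). Let $R$ be an $\ell$-box, and let $Y\subset\mathbb Z^d$ be a finite set such that $R+y$ is regular for all $y\in Y$. Put $U=(R+Y)^{+6}$. Then for every $v:X\to\mathbb R$,
$$\sum_{y\in Y}M(\bar v;R+y)\le(1+C\delta)|R|\,E(v;U),\qquad\sum_{y\in Y}H(\bar v;R+y)\le C\ell^{d-1}E(v;U).$$

*Proof.* Put $b_y=\sum_{z\in\Sigma_R^{+1}+y}o_z(v)$. Each site lies in at most $C\ell^{d-1}$ of the sets $\Sigma_R^{+1}+y$. So (1) gives $\sum_{y\in Y}b_y\le C\ell^{d-1}E(v;U)$. Since $H(\bar v;R+y)\le Cb_y$, the second bound follows.

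Replace $v$ by $\bar v$ outside $(R+y)^\circ$. This increases no $o_z$, and within $R+y$ it changes $E_z$ only for $z\in\Sigma_R^{+1}+y$. Hence
$$m(\bar v;R+y)\le E(v;R+y)+Kb_y.$$
By (6), $M(\bar v;R+y)\le(1+\delta)E(v;R+y)+C\delta\ell b_y$. Sum over $y$, using $\sum_yE(v;R+y)\le|R|E(v;U)$ and $|R|\ge\ell^d$. ∎

### 3.3 The upper bound in (4)

It suffices to take $T=C_0\log\ell$, which gives the smallest $\delta$. Call this value $\delta_\ell$. Fix $p$ and put $a(R)=M(l_p;R)/|R|$.

Let $n=\ell^2$, and let $v$ be a minimizer for $m(l_p;\Lambda_n)$. Let $Y$ be the difference set $\Lambda_n-R^{+3}$, so that $n^d\le|Y|\le Cn^d$.

The function $\bar v-l_p$ is supported in $\Lambda_n$, and $z+Y\supset\Lambda_n$ for every $z\in R^{+3}$. Hence $\sum_{y\in Y}(\bar v-l_p)(z+y)$ is the same for all $z\in R^{+3}$. In other words,
$$\frac1{|Y|}\sum_{y\in Y}\bar v(\cdot+y)=l_p+\text{constant}\quad\text{on }R^{+3}.$$
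By convexity and stationarity of $M$, for every $\omega$,
$$M(l_p;R)\le\frac1{|Y|}\sum_{y\in Y}M(\bar v;R+y).$$

For $C_0$ large, all the boxes $R+y$, $y\in Y$, are regular with probability at least $1-1/\ell$. On that event Lemma 8 applies, with $U\subset\Lambda_n^{+3\ell}$. Since $v=l_p$ outside $\Lambda_n^\circ$, we get
$$a(R)\le(1+C\delta_\ell)\,n^{-d}\big(m(l_p;\Lambda_n)+CK|p|\ell n^{d-1}\big).$$
The left side is deterministic. Integrating over the event gives
$$(1-1/\ell)\,a(R)\le(1+C\delta_\ell)\big(a(\Lambda_n)+CK|p|/\ell\big).$$
Now $a(\Lambda_n)\ge\varphi(p)\ge c|p|$ and $1/\ell\le K/\ell\le\delta_\ell$. Therefore
$$a(R)\le(1+C\delta_\ell)\,a(\Lambda_{\ell^2}).$$
Since $\delta_{\ell^2}=\delta_\ell\sqrt{2/\ell}\le\delta_\ell/2$, we may iterate along $\ell,\ell^2,\ell^4,\dots$. This yields
$$a(R)\le\prod_{j\ge0}(1+C2^{-j}\delta_\ell)\,\varphi(p)\le(1+C\delta_\ell)\varphi(p).$$

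### 3.4 Proof of (i)–(iii)

By Lemma 7, with probability at least $1-CN^{2d}e^{-T}$ all $\ell$-boxes in $\square_{2N}$ are regular. We work on this event.

**(i)** Let $R=\Lambda_\ell$. The function $f$ is the multilinear interpolation of its lattice values $f(y)=\ell^{-d}\sum_{z\in R+y}\bar v(z)$. On $y+[0,1)^d$, the derivative $\partial_if$ is therefore a convex combination of the numbers $\ell^{-d}S_i(\bar v;R+y+k)$, $k\in\{0,1\}^d$. By (5), Lemma 6 and $\varphi\le CK|\cdot|$,
$$\ell^d\varphi(\nabla f)\le M(\bar v;R+y)+CKH(\bar v;R+y)\quad\text{a.e. on }y+[0,1)^d .$$
Sum over the unit cubes that meet $\square_N$ and apply Lemma 8. This proves the energy bound.

The translation estimate for $BV$ functions and (1) give
$$\|f-\hat v\|_{L^1(\square_N)}\le C\ell\,|D\hat v|(\square_{N+\ell})\le C\ell E(v;\square_{2N}).$$

**(ii)** Let $R=\Lambda_\ell$, $W=[1-\ell,1)^d$ and $\mu=D\mathbf 1_A$. Define
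$$G(x)=\ell^{-d}|A\cap(x+W)|,\qquad p_y=\ell^{-d}\mu(y+[0,1)^d).$$
Then $G$ is Lipschitz, $\nabla G(x)=\ell^{-d}\mu(x+W)$ almost everywhere, and $\sum_{y\in z-R}p_y=\ell^{-d}\mu(z+W)$.

Put $W'=\partial W+[-1,1]^d$. If $|x-z|_\infty\le1$, then $(x+W)\triangle(z+W)\subset z+W'$. Hence, for $|k|_\infty\le1$,
$$\Big|\nabla_kG(z)-\sum_{y\in z-R}k\cdot p_y\Big|\le C\ell^{-d}|\mu|(z+W').$$
The right side sums over $z$ to at most $C\operatorname{Per}(A)/\ell$. Lemma 5 with $g_y=l_{p_y}$ thus gives a function $v$ with
$$E(v;\mathbb Z^d)\le\sum_ym(l_{p_y};R+y)+C\delta\operatorname{Per}(A).$$

If $p_y\neq0$, the box $R+y$ is regular. By (6), (4) and $H(l_p;R)\le C\ell^{d-1}\varphi(p)$,
$$m(l_{p_y};R+y)\le(1+C\delta)\ell^d\varphi(p_y).$$
By convexity, $\sum_y\ell^d\varphi(p_y)\le\operatorname{Per}_\varphi(A)$. Also $\operatorname{Per}(A)\le C\operatorname{Per}_\varphi(A)$. The energy bound follows.

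Each $v_y-l_{p_y}$ is supported on at most $\ell^d$ blocks and is bounded by $C\ell|p_y|$. Therefore
$$\|\hat v-G(\lfloor\cdot\rfloor)\|_{L^1}\le C\ell^{d+1}\sum_y|p_y|\le C\ell\operatorname{Per}(A).$$
Moreover,
$$|G(\lfloor x\rfloor)-\mathbf 1_A(x)|\le\ell^{-d}\int_{\square_\ell}|\mathbf 1_A(x+h)-\mathbf 1_A(x)|\,dh,$$
and the right side integrates to at most $C\ell\operatorname{Per}(A)$. The support property holds by construction. Truncating $v$ to $[0,1]$ preserves all the conclusions.

**(iii)** We have $S(\chi;R)=(2\ell)^{d-1}e_d$ and $H(\chi;R)\le C\ell^{d-2}$. Lemma 6 gives the lower bound for $M(\chi;R)$.

For the upper bound, let $R_1=\{-\ell,\dots,\ell-1\}^{d-1}\times\{0,\dots,\ell-1\}$. For $1\le j\le\ell-1$, the box $R_1-je_d$ lies in $R$ and contains all sites of $R$ with $z_d\in\{-1,0\}$. These are the only sites of $R$ where $E_z(\chi)$ can be nonzero. So $m(\chi;R)\le m(\chi;R_1-je_d)$. By stationarity, (2) and (4),
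$$(\ell-1)M(\chi;R)\le\sum_{j=1}^{\ell-1}M(\mathbf 1_{z_d\ge j};R_1)\le M(l_{e_d};R_1)\le(1+C\delta)\,\ell(2\ell)^{d-1}\varphi(e_d).$$
This proves the claim for $M$, and (6) transfers it to $m$. ∎

## 4. The Poisson–Delaunay graph

### 4.1 Approximation by a network

Let $s$ be large, and put $\lambda=s^{1/d}$ and $Q_z=\lambda(z+[0,1)^d)$. Call $Q_z$ *good* if it contains at most $2s$ points and each of its $(10d)^d$ congruent subcubes contains a point. By Poisson tail bounds, $Q_z$ is good for $\eta$ with probability at least $1-Ce^{-cs}$.

In each cube that is not good, replace $\eta$ by an independent Poisson sample conditioned to be good. Call the result $\eta^s$. Its restrictions to the cubes are i.i.d. up to translation, and all are good.

Suppose that all cubes indexed by $\{z\}^{+1}$ are good for some configuration, and let $x\in Q_z$ be a point of it. Every location in these cubes is within $\lambda/10$ of a point of the configuration. Since the cell of $x$ is convex, it lies within distance $\lambda/10$ of $x$. Hence all Delaunay neighbours of $x$ are within distance $\lambda/5$. Both the cell and the neighbours are determined by the configuration in these cubes.

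Give each Delaunay edge of $\eta^s$ weight 1. Take $X_z=\eta^s\cap Q_z$, and mark its lexicographically first point. Then (N1) holds, and (N2) holds with $K=Cs^2$.

For (N3), join the two points by a segment. Perturb its endpoints slightly within their cells so that it avoids all Voronoi faces of dimension at most $d-2$. The cells it meets form a Delaunay path. Their nuclei lie within $\lambda/10$ of the segment, hence in the blocks of $\{z\}^{+2}$.

So we have a $Cs^2$-network. Let $\varphi_s$ be its norm and put $\psi_s=\lambda^{1-d}\varphi_s$. Then
$$cs^{-1}|p|\le\psi_s(p)\le Cs^2|p|.\tag{7}$$

For $v:\eta\to[0,1]$, let $E(v)$ be the sum of $|v(x)-v(x')|$ over the Delaunay edges of $\eta$. Let $\tilde v$ be the function equal to $v(x)$ on $V_x$, defined almost everywhere.

**Lemma 9.** There is $C_2=C_2(d)$ such that, if $N\ge2$ and $s\ge C_2\log N$, the following hold with probability at least $1-e^{-cs}$. They hold for all $r,L\in[C_2s^6,N]$, with $\theta=Cs^3r^{-1/2}$.

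(i) For every $v:\eta\to[0,1]$ there is a Lipschitz function $f:\square_N\to[0,1]$ with
$$\int_{\square_N}\psi_s(\nabla f)\le(1+\theta)E(v),\qquad\|f-\tilde v\|_{L^1(\square_N)}\le rE(v).$$
Moreover, $f(x)=0$ whenever $\tilde v=0$ on $x+B_r$.

(ii) For every $A\subset\square_N$ of finite perimeter there is $v:\eta\to[0,1]$, with $\tilde v=0$ outside $A+B_r$, such that
$$E(v)\le(1+\theta)\operatorname{Per}_{\psi_s}(A),\qquad\|\tilde v-\mathbf 1_A\|_{L^1}\le r\operatorname{Per}(A).$$

(iii) $|L^{1-d}\sigma(L)-\psi_s(e_d)|\le Cs^3L^{-1/2}\psi_s(e_d)$.

*Proof.* Require that all $Q_z$ with $z\in\square_{3N}$ are good for $\eta$. Require also the conclusions of Theorem 4, with $T=s$, for all $\ell\le N/10$ that satisfy (3). For $C_2$ large, the failure probability is at most
$$CN^de^{-cs}+CN^{2d+1}e^{-s}\le e^{-c's}.$$
On this event, $\eta$ and $\eta^s$ have the same cells and edges at all vertices in the blocks of $\square_{2N+1}$. Also
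$$|\tilde v-\bar v(z)|\le o_z(v)\quad\text{on }Q_z,\qquad z\in\square_{2N}.\tag{8}$$

For (i) and (ii), take $\ell=\lfloor r/(C_3s)\rfloor$. We first choose $C_3$ large and then $C_2$ large. Then $10\le\ell\le N/10$, condition (3) holds, and
$$\delta=Cs^{5/2}\ell^{-1/2}\le Cs^3r^{-1/2}.$$
We transfer functions between $\eta$ and $\eta^s$ by keeping their values on the blocks of $\square_{3N}$ and using zero elsewhere. Apply Theorem 4(i) to $v$ and Theorem 4(ii) to $A/\lambda$, and then dilate by $\lambda$. This gives both energy bounds.

By (8) and (1), the $L^1$ error in (i) is at most $Cs\ell E(v)$. The error in (ii) is at most
$$Cs\big(\ell\operatorname{Per}(A/\lambda)+E(v)\big)\le Cs(\ell+K)\operatorname{Per}(A/\lambda)\le Cs\ell\operatorname{Per}(A).$$
Supports grow by a distance of at most $C\lambda\ell$. For $C_3$ large, (i) and (ii) follow.

For (iii), let $\ell_-=\lfloor L/(2\lambda)\rfloor$, $\ell_+=\ell_-+4$ and $R_\pm=\{-\ell_\pm,\dots,\ell_\pm-1\}^d$. The cubes indexed by $R_-^\circ$ lie in $U_L$, and those indexed by $R_+^\circ$ cover $U_L$. Thus a $\{0,1\}$-valued minimizer for $m(\chi;R_-)$ is a competitor for $\sigma(L)$. Likewise, a minimizer for $\sigma(L)$ is a competitor for $m(\chi;R_+)$.

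In each comparison, the additional cut edges lie within distance $C\lambda$ of $\partial U_L\cap\{x_d=0\}$. There are at most $CK\ell_-^{d-2}$ such edges. Hence
$$m(\chi;R_+)-CK\ell_-^{d-2}\le\sigma(L)\le m(\chi;R_-)+CK\ell_-^{d-2}.$$
Apply Theorem 4(iii) with $\ell=\ell_\pm$. Here $\delta\le Cs^{5/2}(\lambda/L)^{1/2}\le Cs^3L^{-1/2}$, and $2\lambda\ell_\pm=L(1+O(\delta))$. This gives (iii). ∎

### 4.2 Isotropy and positivity

**Lemma 10.** There is $\tau\in(0,\infty)$ such that $|\psi_s(\nu)-\tau|\le Ce^{-cs}$ for all large $s$ and all unit vectors $\nu$.

*Proof.* Let $s'\in[s/2,2s]$, let $O$ be an orthogonal matrix, and put $\psi'=\psi_{s'}\circ O$. Set
$$N=e^{s/(2C_2)},\qquad r=N^{1/3},\qquad h=N^{2/3}.$$
The process $O\eta$ is again Poisson. So for large $s$ there is a realization for which Lemma 9 holds both for $(\eta,s)$ and for $(O\eta,s')$.

Let $A$ be the cylinder centred at 0 with axis $\nu$, radius $N/4$ and height $2h$. Each base has area $a=cN^{d-1}$, and
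$$\operatorname{Per}_{\psi_s}(A)\le2a\psi_s(\nu)+Cs^2hN^{d-2}.$$
Apply Lemma 9(ii) for $(\eta,s)$ to $A$. Apply Lemma 9(i) for $(O\eta,s')$ to the rotated resulting function, and rotate back. We obtain a Lipschitz function $f$ on $B_N$ with
$$\int_{B_N}\psi'(\nabla f)\le(1+Cs^3r^{-1/2})\operatorname{Per}_{\psi_s}(A),\qquad\|f-\mathbf 1_A\|_{L^1(B_N)}\le Cs^2rN^{d-1}.$$

Choose $\xi\in\mathbb R^d$ with $|\xi\cdot p|\le\psi'(p)$ for all $p$ and $\xi\cdot\nu=\psi'(\nu)$. By (7), $|\xi|\le Cs^2$. Choose $\zeta\in C_c^1(B_N)$ with $|\zeta|\le1$, $|\nabla\zeta|\le C/h$, and $\zeta=\pm1$ on the base with outer normal $\pm\nu$. Integration by parts and the divergence theorem on $A$ give
$$\int_{B_N}\psi'(\nabla f)\ge\int_{B_N}f\,\xi\cdot\nabla\zeta\ge2a\psi'(\nu)-Cs^2hN^{d-2}-Cs^4\frac rhN^{d-1}.$$
Combining these bounds,
$$\psi_{s'}(O\nu)\le\psi_s(\nu)+Cs^5N^{-1/6}\le\psi_s(\nu)+Ce^{-cs}.$$

This inequality is deterministic, and $O$ is arbitrary. Exchanging $s$ and $s'$ gives
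$$|\psi_{s'}(\nu')-\psi_s(\nu)|\le Ce^{-cs}\quad\text{for all unit vectors }\nu,\nu'.$$
Summing over dyadic values of $s$ shows that $\tau=\lim_j\psi_{2^j}(e_d)$ exists, is finite, and satisfies the stated estimate. Finally, (7) gives $\tau\ge c/s-Ce^{-cs}$, which is positive for large $s$. ∎

Given $b\ge1$, take $s$ to be a sufficiently large multiple of $\log N$. Then the failure probability in Lemma 9 is at most $N^{-b}$. Also $|\psi_s/\tau-1|\le1/N$ on the unit sphere, and this error is absorbed by those in Lemma 9. We have proved the following.

**Proposition 11.** For $b\ge1$ and large $N$ there is an event $\Omega_N$, of probability at least $1-N^{-b}$, on which conclusions (i)–(iii) of Lemma 9 hold with $\psi_s$ replaced by $\tau|\cdot|$ and $s$ replaced by $\log N$. They hold for all $r,L\in[C\log^6N,N]$, with constants depending on $d$ and $b$.

By the Borel–Cantelli lemma, almost surely $\Omega_N$ holds for all large $N$ that are powers of 2.

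## 5. Proofs of the main results

We first pass from functions to sets. For the function $v$ in Proposition 11(ii),
$$\int_0^1E(\{v>t\})\,dt=E(v),\qquad\int_0^1|V(\{v>t\})\triangle A|\,dt=\|\tilde v-\mathbf 1_A\|_{L^1}.$$
So for each $\gamma>0$, some level set $I=\{v>t\}$ satisfies
$$E(I)+\gamma|V(I)\triangle A|\le\big((1+\theta)\tau+\gamma r\big)\operatorname{Per}(A),\qquad V(I)\subset A+B_{2r}.\tag{9}$$
Given $\varepsilon$, let $N$ be the power of 2 in $[\varepsilon^{-2},2\varepsilon^{-2})$. We work on $\Omega_N$.

### Proof of Theorem 1

Take $r=\varepsilon^{-1/2}$, so that $\theta\to0$. Apply Proposition 11(i) to $v=\mathbf 1_I$ and put $f_\varepsilon(x)=f(x/\varepsilon)$. Then
$$\tau\int_{\square_{1/\varepsilon}}|\nabla f_\varepsilon|\le(1+\theta)E_\varepsilon(I),\qquad\|f_\varepsilon-\mathbf 1_{V_\varepsilon(I)}\|_{L^1(\square_{1/\varepsilon})}\le\varepsilon^{1/2}E_\varepsilon(I).$$
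Compactness in $BV_{\rm loc}$ and lower semicontinuity of the total variation give (a) and the lower bound in (b).

Now let $A$ have finite perimeter. Either $A$ or its complement has finite measure. Both energies are invariant under complementation, so assume $|A|<\infty$.

Apply (9) with $\gamma=\varepsilon^{3/4}$ to the set $\varepsilon^{-1}(A\cap B_{1/\varepsilon})\subset\square_N$. Since $\operatorname{Per}(A\cap B_{1/\varepsilon})\le\operatorname{Per}(A)$, we obtain $I_\varepsilon$ with
$$E_\varepsilon(I_\varepsilon)+\varepsilon^{-1/4}\,|V_\varepsilon(I_\varepsilon)\triangle(A\cap B_{1/\varepsilon})|\le(\tau+o(1))\operatorname{Per}(A).$$
Together with the lower bound, this completes (b).

Part (c) is Proposition 11(iii), applied with the power of 2 in $[L,2L)$ as $N$. ∎

### Proof of Theorem 2

Constants may now depend on $D$ and $b$. Put
$$\gamma=\kappa\varepsilon,\qquad r=\gamma^{-2/3}\log^2(1/\varepsilon).$$
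The condition $\rho\le1$ gives $r\ge C_*^2\log^6(1/\varepsilon)$. The condition $\kappa\ge1$ gives $\varepsilon r\le\varepsilon^{1/3}\log^2(1/\varepsilon)$. So for $C_*$ large and $\varepsilon$ small, $r$ is allowed in Proposition 11, and
$$\theta+\gamma r\le C\gamma^{1/3}\log^2(1/\varepsilon)\tag{10}$$
with $C$ independent of $C_*$.

**(a)** Apply Proposition 11(i) to $\mathbf 1_I$. Since $V(I)\subset D/\varepsilon$, the function $f$ vanishes near $\partial\square_N$. Extend it by zero. By the coarea formula,
$$\int_0^1\Big(\tau\operatorname{Per}(\{f>t\})+\gamma|\{f>t\}\triangle V(I)|\Big)dt\le(1+\theta+\gamma r)E(I).$$
Choose a level at which the integrand is at most the right side. Intersecting this level set with the convex set $D/\varepsilon$ increases neither term. Rescale by $\varepsilon$ and use (10).

**(b)** Fix a ball $x_0+B_a\subset D$. Put $t=2\varepsilon r/a$ and $A'=x_0+(1-t)(A-x_0)$. Then $\operatorname{Per}(A')\le\operatorname{Per}(A)$, and by convexity $A'+B_{2\varepsilon r}\subset D$. Moreover,
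$$|A\triangle A'|\le t\operatorname{diam}(D)\operatorname{Per}(A).$$
To see this, let $f$ be a mollification of $\mathbf 1_A$. Differentiate $f(x_0+(x-x_0)/u)$ in $u$, integrate over $x\in\mathbb R^d$ and $u\in[1-t,1]$, and let the mollification parameter tend to zero.

Apply (9) to $A'/\varepsilon$ and rescale. We obtain $I$ with $V_\varepsilon(I)\subset D$ and
$$E_\varepsilon(I)+\kappa|V_\varepsilon(I)\triangle A|\le\big((1+\theta)\tau+C\gamma r\big)\operatorname{Per}(A).$$
By (10), this proves (b) for $C_*$ large.

Finally, $\mathbb P(\Omega_N)\ge1-\varepsilon^b$, and almost surely $\Omega_N$ holds for all small $\varepsilon$. ∎

### Proof of Corollary 3

Use Theorem 2 with $\kappa=P+1$, and put $\alpha=(d-1)/d$. The isoperimetric inequality reads $\tau\operatorname{Per}(A)\ge P|A|^\alpha$. For $a\ge1$ and $x\ge0$ we have $(a-x)_+^\alpha\ge a^\alpha-x$.

Let $V_\varepsilon(I)\subset D$, and let $A$ be given by Theorem 2(a). For every $a\ge1$, these facts yield
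$$(1+\rho)E_\varepsilon(I)\ge Pa^\alpha-P\,(a-|V_\varepsilon(I)|)_++|A\triangle V_\varepsilon(I)|.\tag{11}$$

For small $\varepsilon$, the set $D$ contains a ball $B$ of volume $a=1+6P\rho\le2$. Theorem 2(b) gives $I$ with
$$E_\varepsilon(I)+(P+1)|B\triangle V_\varepsilon(I)|\le(1+\rho)Pa^\alpha .$$
Combining this with (11),
$$|B\triangle V_\varepsilon(I)|\le\rho\big(Pa^\alpha+E_\varepsilon(I)\big)\le6P\rho.$$
Hence $|V_\varepsilon(I)|\ge1$, and the minimum is at most $P+O(\rho)$. It is attained because only finitely many $I$ satisfy $V_\varepsilon(I)\subset D$.

Now let $I$ be a minimizer, with $A$ given by Theorem 2(a). By (11) with $a=1$,
$$E_\varepsilon(I)=P+O(\rho),\qquad|A\triangle V_\varepsilon(I)|=O(\rho).$$
Thus $|A|\ge1-O(\rho)$ and $\tau\operatorname{Per}(A)\le P+O(\rho)$. The isoperimetric inequality then gives $|A|=1+O(\rho)$.

By the quantitative isoperimetric inequality [11], there is a ball $B'$ with $|B'|=|A|$ and
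$$\frac{|A\triangle B'|^2}{|A|^2}\le C\Big(\frac{\operatorname{Per}(A)}{\operatorname{Per}(B')}-1\Big).$$
The right side is $O(\rho)$. Hence $V_\varepsilon(I)$ is within $O(\sqrt\rho)$ in $L^1$ of a ball of volume 1. ∎
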